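# A short proof of the Green correspondence for adjoint functors and for complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlson, Wang and Zhang proved a Green correspondence for a pair of adjoint functors and applied it to complexes over group algebras. We give short, self-contained proofs of both the abstract theorem and this application. The abstract theorem follows from one computation of morphisms, which uses only half of their factorization hypothesis. The application requires idempotents to split in a quotient category. For complexes of arbitrary modules we deduce this from two identities, without Frobenius categories, triangulations or homotopy colimits.

## 1. Statements and earlier work

All categories and functors are additive. Subcategories are full and closed under isomorphisms and finite direct sums. The quotient $\mathcal A/\mathcal Z$ has the objects of $\mathcal A$, and its maps are taken modulo those that factor through an object of $\mathcal Z$.

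We write $\operatorname{add}$ for closure under finite direct sums and retracts. The quotients by $\mathcal Z$ and by $\operatorname{add}\mathcal Z$ coincide. An idempotent $e$ *splits through* $N$ if $e=jq$ with $qj=1_N$. Such an $N$ is unique up to isomorphism.

### The abstract theorem

**Theorem A.** *Let $I:\mathcal H\to\mathcal G$ be left adjoint to $R$. Suppose that $RI\cong 1\oplus F$, with the unit $\varepsilon$ as the inclusion of the first summand. Let $\mathcal X\subseteq\mathcal L$ be subcategories of $\mathcal H$, with $\mathcal L$ closed under retracts, and put*
$$\mathcal M=\operatorname{add}I\mathcal L,\qquad \mathcal Y=\operatorname{add}(\mathcal X\cup F\mathcal L).$$
*Assume that*

* **(a)** *every map $L\to FL'$ with $L,L'\in\mathcal L$ factors through $\mathcal X$;*
* **(b)** *idempotents split in $\mathcal H/\mathcal X$.*

*Then $I$ induces an equivalence*
$$\mathbb I:\mathcal L/\mathcal X\longrightarrow\mathcal M/I\mathcal X .$$
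*Its adjoint quasi-inverse $\mathbb R$ is induced by $R$, in the sense that it is determined by a natural isomorphism $\mathbb RM\cong RM$ in $\mathcal H/\mathcal Y$.*

This contains the main theorem of Carlson, Wang and Zhang [CWZ, Theorem 6.1]. They also impose a condition on maps $FL'\to L$, which we do not need. Section 5 compares the hypotheses in detail.

### The theorem for complexes

Let $k$ be a commutative ring and $G$ a finite group. For $K\le G$, let $\mathbf C_K$ be the category of complexes of $kK$-modules of one fixed type. The terms are either arbitrary or of finite length. The complexes are unrestricted, bounded above, bounded below, or bounded.

Fix a $kG$-module $V$ that is free of finite rank over $k$. Let $\mathcal E_K$ be the class of short exact sequences $\xi$ in $\mathbf C_K$ that satisfy one fixed condition from this list:

1. $\xi$ is termwise split;
2. $V\otimes_k\xi$ is split;
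3. $V\otimes_k\xi$ is termwise split;
4. both 1 and 2 hold.

Let $\mathcal N_K$ consist of the complexes $Z\in\mathbf C_K$ such that $\operatorname{Hom}(Z,\xi)$ is exact for all $\xi\in\mathcal E_K$. The quotients $\mathcal C_K=\mathbf C_K/\mathcal N_K$ are the four homotopy categories of [CWZ], the first being the ordinary one. We also allow $\mathcal N_K=0$ for all $K$, so that $\mathcal C_K=\mathbf C_K$.

For a set $\mathfrak U$ of subgroups of $K$, put
$$\mathcal C_K(\mathfrak U)=\operatorname{add}\{\operatorname{Ind}_U^KA : U\in\mathfrak U,\ A\in\mathbf C_U\}\subseteq\mathcal C_K .$$
These are the relatively $\mathfrak U$-projective objects.

**Theorem B** ([CWZ, Theorem 8.2]). *Let $H\le G$, let $\mathfrak P$ be a set of subgroups of $H$, and let*
$$\mathfrak X=\{P\cap gQg^{-1} : P,Q\in\mathfrak P,\ g\in G\smallsetminus H\}.$$
*Then induction gives an equivalence*
$$\mathcal C_H(\mathfrak P)/\mathcal C_H(\mathfrak X)\longrightarrow\mathcal C_G(\mathfrak P)/\mathcal C_G(\mathfrak X),$$
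*whose quasi-inverse is induced by restriction as in Theorem A.*

### Earlier proofs

Green [G] proved the equivalence for finitely generated modules in the Krull–Schmidt setting. Auslander and Kleiner [AK] gave an abstract version with three categories and two adjoint pairs. Zimmermann [Z] summarizes their version and proves an analogue for Verdier quotients. Benson and Wheeler [BW] treated arbitrary modules over commutative rings, and the proof in [CWZ] follows their steps.

The most conceptual later treatment we know is that of Balmer and Dell'Ambrogio [BD]. Using Mackey squares of finite groupoids, they prove a Green equivalence up to retracts for every Mackey 2-functor. Outside the Krull–Schmidt case, they remove the words "up to retracts" by triangulating the quotient and applying the theorem of Bökstedt and Neeman [BN]. They note that their method does not recover the abstract theorems of [AK] and [CWZ].

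### What is new

The contribution is the proof, which makes three replacements.

| Task | In [CWZ] | Here |
|---|---|---|
| Theorem A | An inverse is built through an auxiliary quotient (6.2–6.5), and the adjunction is then checked by computation | One isomorphism of Hom groups and one split idempotent |
| Checking (a) | A second family of subgroups, relative traces on homotopy categories, and Higman's criterion (7.3, 7.4) | One double coset decomposition |
| Checking (b) for arbitrary modules | The relative projectives are identified, Frobenius structures and triangulations are obtained, and [BN] is applied (§§2–4, 8.1) | The two identities (3) below |

Splitting idempotents is what [CWZ] calls the primary difficulty in applying the axioms. For arbitrary modules, both [CWZ] and [BD] handle it with a triangulation of the quotient. Our argument needs no structure on the quotient beyond additivity. We also avoid the 2-categorical framework of [BD].

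The individual tools are old. Computing morphisms in the quotient by adjunction goes back at least to [AK]. The plan of proving full faithfulness first and then treating retracts is that of [BD], and the observation (1) below appears in [BD, §2]. The infinite sum trick is Eilenberg's swindle, which Freyd [F] used to split idempotents. Combining it with (1) is what removes the triangulations. The finite length case is a shortened form of Rickard's argument in [CWZ, Theorem 4.2].

The proofs use none of the cited results. They need only elementary category theory, the basic properties of induced modules, and Fitting's lemma.

## 2. Proof of Theorem A

We use the following observation here and again in Section 3. Suppose that $s:A\to B$ and $r:B\to A$ are maps in $\mathcal A$ with $rs=1$ in $\mathcal A/\mathcal Z$. Write $1-rs=ba$, where $a:A\to Z$, $b:Z\to A$ and $Z\in\mathcal Z$. Then
$$\tilde s=\begin{pmatrix}s\\ a\end{pmatrix}:A\to B\oplus Z,\qquad \tilde r=\begin{pmatrix}r&b\end{pmatrix}:B\oplus Z\to A \qquad\text{satisfy}\quad \tilde r\tilde s=1\ \text{ in }\mathcal A. \tag{1}$$
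In the quotient, $B\oplus Z$ is identified with $B$, and $\tilde r,\tilde s$ become $r,s$.

**Full faithfulness.** Let $L\in\mathcal L$ and $M\in\mathcal G$. Write $f^\flat=R(f)\varepsilon_L:L\to RM$ for the adjoint of $f:IL\to M$. We claim that $f$ factors through $I\mathcal X$ if and only if $f^\flat$ factors through $\mathcal X$.

If $f^\flat$ factors through $u:L\to X$ with $X\in\mathcal X$, then $f$ factors through $Iu$, by naturality of the adjunction. Conversely, let $f=vu$ with $u:IL\to IX$ and $X\in\mathcal X$. Then $f^\flat=R(v)u^\flat$, and $u^\flat:L\to RIX\cong X\oplus FX$ factors through $\mathcal X$ by (a). This proves the claim.

For $L,L'\in\mathcal L$, the claim and (a) give
$$(\mathcal G/I\mathcal X)(IL,IL')\;\cong\;(\mathcal H/\mathcal X)(L,L'\oplus FL')\;\cong\;(\mathcal H/\mathcal X)(L,L'). \tag{2}$$
This bijection sends $Ig$ to $g$, because $(Ig)^\flat=\varepsilon_{L'}g$. So $\mathbb I$ is fully faithful.

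**Essential surjectivity.** Let $M\in\mathcal M$. Then $M$ splits an idempotent of $IL$ for some $L\in\mathcal L$. By (2), the class of this idempotent is $\mathbb Ie$ for an idempotent $e$ of $L$ in $\mathcal H/\mathcal X$. By (b), $e$ splits through some object $N$. By (1), $N$ is a retract in $\mathcal H$ of $L\oplus X$ for some $X\in\mathcal X$, so $N\in\mathcal L$. Both $\mathbb IN$ and $M$ split $\mathbb Ie$, so they are isomorphic.

**The inverse.** Thus $\mathbb I$ is an equivalence, and so it has an adjoint quasi-inverse $\mathbb R$. Since $RI\mathcal X\subseteq\mathcal Y$, the functor $R$ induces a functor $\mathcal G/I\mathcal X\to\mathcal H/\mathcal Y$. In $\mathcal H/\mathcal Y$ we therefore have natural isomorphisms
$$RM\cong RI\,\mathbb RM\cong\mathbb RM\oplus F\,\mathbb RM\cong\mathbb RM.$$
By (a), every map from an object of $\mathcal L$ to an object of $\mathcal Y$ factors through $\mathcal X$. Hence $\mathcal L/\mathcal X\to\mathcal H/\mathcal Y$ is fully faithful, and the displayed isomorphism determines $\mathbb R$ up to natural isomorphism. ∎

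## 3. Splitting idempotents in a quotient

A category is *weakly idempotent complete* if $1-sr$ splits whenever $rs=1$. Abelian categories have this property, since $1-sr$ splits through $\ker r$.

**Proposition C.** *Let $\mathcal Z$ be a subcategory of $\mathcal A$. Idempotents split in $\mathcal A/\mathcal Z$ in each of the following cases.*

* **(i)** *$\mathcal A$ is weakly idempotent complete, and there is a functor $S:\mathcal A\to\mathcal A$ with $S\cong1\oplus S$ and $S\mathcal Z\subseteq\mathcal Z$.*
* **(ii)** *$\mathcal A$ is one of the categories $\mathbf C_K$ with terms of finite length.*

*Proof.* Let $e:A\to A$ be a map in $\mathcal A$ that is idempotent in $\mathcal A/\mathcal Z$.

(i) The decomposition $S\cong 1\oplus S$ gives natural maps $i:A\to SA$, $p:SA\to A$ and $\sigma,\tau:SA\to SA$ with
$$pi=1,\qquad \tau\sigma=1,\qquad \sigma\tau=1-ip.$$
(When $SA=A\oplus A\oplus\cdots$, the maps $\sigma$ and $\tau$ are the right and left shifts.) Put
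$$E=Se,\qquad s=1-E+\sigma E,\qquad r=1-E+\tau E.$$
By naturality, $E$ commutes with $\sigma$ and $\tau$, and $pE=ep$. Since $S\mathcal Z\subseteq\mathcal Z$, we have $E^2=E$ in $\mathcal A/\mathcal Z$. So in $\mathcal A/\mathcal Z$,
$$rs=1-E+\tau\sigma E=1,\qquad sr=1-E+\sigma\tau E=1-iep. \tag{3}$$

Take $\tilde r,\tilde s$ as in (1). The idempotent $1-\tilde s\tilde r$ splits in $\mathcal A$, so its image $1-sr=iep$ splits in $\mathcal A/\mathcal Z$. Write $iep=jq$ with $qj=1$. Then $j=iepj$, which gives $ipj=j$. Hence
$$(pj)(qi)=e,\qquad (qi)(pj)=qj=1,$$
and $e$ splits.

(ii) Put $A_1=\bigcap_m\operatorname{im}e^m$ and $A_0=\bigcup_m\ker e^m$. These are subcomplexes, because $e$ is a chain map. Fitting's lemma in each degree gives $A=A_1\oplus A_0$ and $e=e_1\oplus e_0$, with $e_1$ bijective and $e_0$ nilpotent in each degree. So $e_1$ and $1-e_0$ are automorphisms. In $\mathcal A/\mathcal Z$ they are also idempotent, so there they are identities. Thus $e$ equals the projection onto $A_1$ in $\mathcal A/\mathcal Z$, and it splits. ∎

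## 4. Proof of Theorem B

We apply Theorem A with
$$\mathcal H=\mathcal C_H,\qquad \mathcal G=\mathcal C_G,\qquad \mathcal L=\mathcal C_H(\mathfrak P),\qquad \mathcal X=\mathcal C_H(\mathfrak X).$$

**The functors.** Let $I=kG\otimes_{kH}-$, let $R$ be restriction, and let $F=k[G\smallsetminus H]\otimes_{kH}-$, all applied termwise. Induction and restriction preserve degree bounds. They also preserve finite length, since a $kK$-module has finite length exactly when it has finite length over $k$. On complexes, $I$ is both left and right adjoint to $R$. The bimodule decomposition $kG=kH\oplus k[G\smallsetminus H]$ gives $RI=1\oplus F$, with the unit as the first inclusion.

The functors $I$ and $R$ are exact, preserve split and termwise split sequences, and commute with $V\otimes_k-$ up to natural isomorphism. So they preserve the classes $\mathcal E$. The isomorphisms
$$\operatorname{Hom}(IZ,\xi)\cong\operatorname{Hom}(Z,R\xi),\qquad \operatorname{Hom}(RZ,\xi)\cong\operatorname{Hom}(Z,I\xi)$$
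then show that they preserve the classes $\mathcal N$. So does $F$, being a summand of $RI$. Hence the three functors, the unit and counit, and the decomposition of $RI$ all pass to $\mathcal C_H$ and $\mathcal C_G$.

By transitivity of induction,
$$\mathcal X\subseteq\mathcal L,\qquad \operatorname{add}I\mathcal L=\mathcal C_G(\mathfrak P),\qquad \operatorname{add}I\mathcal X=\mathcal C_G(\mathfrak X).$$
It remains to check (a) and (b).

**Hypothesis (a).** The condition passes to finite sums and retracts in both $L$ and $L'$. So we may take $L=\operatorname{Ind}_P^HA$ and $L'=\operatorname{Ind}_Q^HB$ with $P,Q\in\mathfrak P$. Then $FL'=k[G\smallsetminus H]\otimes_{kQ}B$.

By adjunction, every map $\operatorname{Ind}_P^HA\to FL'$ factors through $\operatorname{Ind}_P^H\operatorname{Res}^H_PFL'$. Decomposing $G\smallsetminus H$ into double cosets $PgQ$ gives
$$\operatorname{Ind}_P^H\operatorname{Res}^H_PFL'\;\cong\bigoplus_{PgQ\,\subseteq\, G\smallsetminus H}\operatorname{Ind}_{P\cap gQg^{-1}}^H(g\otimes B),$$
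and this complex lies in $\mathcal X$.

**Hypothesis (b).** We have $\mathcal H/\mathcal X=\mathbf C_H/\mathcal Z$, where $\mathcal Z$ consists of the finite direct sums of objects of $\mathcal N_H$ and complexes induced from members of $\mathfrak X$. If the terms have finite length, apply Proposition C(ii).

If the terms are arbitrary, put $SA=\bigoplus_{n\ge0}A$. This keeps the degree bounds of $A$, so $S$ is an endofunctor of the abelian category $\mathbf C_H$, and $S\cong1\oplus S$. It commutes with induction. It preserves $\mathcal N_H$, because $\operatorname{Hom}(SZ,\xi)=\prod_n\operatorname{Hom}(Z,\xi)$. So $S\mathcal Z\subseteq\mathcal Z$, and Proposition C(i) applies. ∎

## 5. Remarks

The proofs are now complete. The first two remarks confirm that Theorem A has the full strength of [CWZ, Theorem 6.1].

**5.1. The seven conditions of [CWZ].** Their conditions (1)–(5) give the setting of Theorem A, and their condition (7) is (b).

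Their condition (6) says that a map $L\to F(M)$ or $F(M)\to L$ that factors through $\mathcal Y$ also factors through $\mathcal X$. It is printed with $M\in\mathcal M$, where $F$ is not defined, and their proof uses it with $M\in\mathcal L$. Since $F\mathcal L\subseteq\mathcal Y$, its first half is then exactly (a). Reading $F(M)$ as $F(RM)$ would also give (a), because $FL'$ is a retract of $FRIL'$.

**5.2. Summands and retracts.** We have read "direct summand" in [CWZ] as "retract". In the categories $\mathcal C_K$ every retract has a complement, by Proposition C with $\mathcal Z=\mathcal N_K$, so there the two notions agree. In the abstract theorem this reading is necessary: if only summands with a complement are allowed, the statement is false.

Here is an example. Describe tuples of finite-dimensional vector spaces by their dimensions. Let $\mathcal H$ consist of the quadruples $(a,y,z,w)$ with $y>0$ or $a\ge2(z-w)\ge0$. Let $\mathcal G$ consist of the triples $(m,z,w)$ with $m>0$ or $z=w$. Define
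$$I(A,Y,Z,W)=(A\oplus Y,Z,W),\qquad R(M,Z,W)=(M,M,Z,W),$$
so that $F(A,Y,Z,W)=(Y,A,0,0)$. Define $\mathcal L$ by $y=0$ and $a=2(z-w)$, and define $\mathcal X\subseteq\mathcal L$ by $a=0$.

Both subcategories are closed under complemented summands in $\mathcal H$. There are no nonzero maps between $\mathcal L$ and $F\mathcal L$ in either direction. The quotient $\mathcal H/\mathcal X$ is equivalent to the category of pairs of finite-dimensional vector spaces, so its idempotents split. Objects of $\mathcal G/I\mathcal X$ are classified by $m$, and $m$ is even on $I\mathcal L$. But
$$I(2,0,1,0)=(1,0,0)\oplus(1,1,0),$$
so $\mathbb I$ is not essentially surjective.

**5.3. Other categories.** Section 4 applies unchanged to complexes concentrated in degree $0$, with $\mathcal N_K=0$. This gives the Green equivalence for arbitrary modules, as in [BW].

It also applies to derived categories of arbitrary modules. The triangle functors $\operatorname{Ind}$, $\operatorname{Res}$, $F$ and $S$ on the ordinary homotopy categories preserve acyclic complexes. They also preserve the acyclic complexes $A$ for which $V\otimes_kA$ is contractible. So these functors, with the natural transformations used above, pass to the Verdier quotients by either class. Hypothesis (a) follows as before. Hypothesis (b) follows from Proposition C(i) with $\mathcal A$ the derived category, because a split monomorphism in a triangulated category has its cone as a complement.

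This gives the case of arbitrary modules in [CWZ, Theorem 8.4]. We do not treat the remaining supplementary results of [CWZ, §§8–9].
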